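\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CT}{\operatorname{Coeff}_{q^0}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The Moore--Witten conjecture for $\SU(2)$]
{An elementary proof of the Moore--Witten conjecture for $\SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moore and Witten conjectured that the Donaldson invariants of $\CP$ are the
Taylor coefficients of a regularized $u$-plane integral. For the gauge group
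$\SU(2)$ this is a theorem of Griffin, Malmendier and Ono. We give a short proof
which does not use the theory of mock modular forms. The integrand has a
primitive given by an explicit lattice sum, and one application of Poisson
summation turns the integral into G\"ottsche's formula for the invariants.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The Donaldson invariants of a smooth four-manifold are intersection numbers on
its moduli spaces of instantons \cite{DK}. For the complex projective plane they
have two descriptions in terms of modular forms. The first comes from geometry.
G\"ottsche \cite{G} wrote their generating function $Z_{\mathrm{DW}}$ as the
constant term of an explicit $q$-series. His argument assumed the
Kotschick--Morgan conjecture, a hypothesis later removed by G\"ottsche, Nakajima
and Yoshioka \cite{GNY}. The second comes from physics. Moore and Witten
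\cite{MW} were led to a regularized integral $Z_{\mathrm u}$ over the $u$-plane,
a modular curve with cusps $0$, $2$ and $\infty$, and they made the following
prediction.

\begin{conjecture}[Moore and Witten \cite{MW}]
For $\CP$, the contribution $Z_{\tau=\infty}$ of the cusp $\infty$ to the
regularized $u$-plane integral equals $Z_{\mathrm{DW}}$.
\end{conjecture}

Malmendier and Ono \cite{MO} settled the case of the gauge group $\SO(3)$, and
Griffin, Malmendier and Ono \cite{GMO} settled the case of $\SU(2)$. We give a
simpler proof of the latter result.

\begin{theorem}\label{Main}
The conjecture holds for the gauge group $\SU(2)$. More precisely, the
regularized integral exists, the cusps $0$ and $2$ contribute nothing, and
\[
Z_{\mathrm u}=Z_{\tau=\infty}=Z_{\mathrm{DW}}.
\]
\end{theorem}

Moore and Witten evaluated $Z_{\mathrm u}$ by integrating by parts, with a
primitive built from Zagier's Eisenstein series of weight $3/2$ \cite{Za}. The
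proof in \cite{GMO} compares their answer with G\"ottsche's. It uses the
$\mu$-function of Zwegers \cite{Zw}, a family of modular differential operators,
and a Hauptmodul to show that infinitely many constant terms vanish. One can also
approach the problem through the blowup of $\CP$, using the wall-crossing, blowup
and vanishing properties of the integral developed in \cite{MW}.

The earlier work closest to ours is that of Korpas and Manschot
\cite[\S4.3]{KM}; see also Korpas, Manschot, Moore and Nidaiev \cite{KMMN}. After
modifying the integrand by a BRST-exact term, they take one of Zwegers's
completed indefinite theta functions as a primitive, and they recover
G\"ottsche's formula at the cusp. The idea of adapting the primitive to
G\"ottsche's series is theirs. We also borrow an idea from Eguchi and Sugawara
\cite{ES}, who wrote completed Appell--Lerch sums as visibly modular lattice sums
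with a Gaussian damping factor. Our sum \eqref{L} at $t=1/\im\tau$ is a
differentiated variant of theirs.

The point of this note is that such a sum does all of the work, for the original
integrand, once the width of the Gaussian is treated as a free parameter $t$ (as
in the classical Ewald summation method). At $t=0$ the sum is G\"ottsche's
series. At $t=1/\im\tau$ it is modular, by a change of summation index. Its
$t$-derivative is a product of two theta functions, and this one identity gives
both the $u$-plane integrand and the boundary term. Thus we need no Mordell
integrals, no transformation laws for Appell--Lerch sums or indefinite theta
functions, no class numbers, and no integrals attached to other four-manifolds.
As in \cite{GMO} and \cite{KM}, the Donaldson invariants enter through
G\"ottsche's formula. Beyond that formula we use only the classical facts of
Section~\ref{Classical}, the partial fraction expansion of the cotangent, Poisson
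summation for a Gaussian, and Stokes' theorem.

In Section~\ref{Setup} we write down both sides of the conjecture and give a
criterion (Theorem~\ref{Criterion}) for their equality. In Section~\ref{Proof} we
introduce the lattice sum and verify the criterion.

\section{Some classical functions}\label{Classical}

Let $\tau=x+iy$ lie in the upper half-plane $\HH$, and put $e(w):=e^{2\pi iw}$
and $q^r:=e(r\tau)$. The letters $p$, $\kappa$ and $z$ denote formal variables.
\emph{All statements about convergence, smoothness, growth and integration of
power series in these variables are meant coefficient by coefficient.}

The theta constants
\[
\vartheta_2:=\sum_{n\in\Z}q^{(2n+1)^2/8},\qquad
\vartheta_3:=\sum_{n\in\Z}q^{n^2/2},\qquad
\vartheta_4:=\sum_{n\in\Z}(-1)^nq^{n^2/2}
\]
have no zeros on $\HH$. With $E_2:=1-24\sum_{n\ge1}\sum_{d\mid n}d\,q^n$, let
\[
h:=\frac{\vartheta_2\vartheta_3}{2},\qquad
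u:=\frac{\vartheta_2^4+\vartheta_3^4}{8h^2},\qquad
T:=\frac u3-\frac{E_2}{24h^2},\qquad
\widehat T:=T+\frac1{8\pi yh^2}.
\]
Jacobi's identities give
\begin{equation}\label{Jacobi}
\sum_{a\in\Z+\frac12}a\sin(\pi a)\,q^{a^2/2}=\eta^3=h\,\vartheta_4,
\qquad\qquad \frac{\vartheta_4^8}{h^4}=64(u^2-1),
\end{equation}
where $\eta$ is Dedekind's function. We abbreviate
\[
W:=\frac{\vartheta_4^8}{h^4}\,e^{2pu+\kappa^2T},\qquad\qquad
\widehat W:=\frac{\vartheta_4^8}{h^4}\,e^{2pu+\kappa^2\widehat T}.
\]

Let $\Gamma:=\Gamma^0(4)$ be the group of matrices in $\mathrm{SL}_2(\Z)$ whose
upper right entry is divisible by $4$. Its action on $\HH$ is generated by
$\tau\mapsto\tau+4$ and $\tau\mapsto\tau/(\tau+1)$, and its cusps $\infty,0,2$
have widths $4,1,1$. By the transformation laws of the theta constants, $u$ is
$\Gamma$-invariant and
\begin{equation}\label{hlaw}
h(\tau+4)=-h(\tau),\qquad h\Big(\frac{\tau}{\tau+1}\Big)=(\tau+1)\,h(\tau).
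\end{equation}
The same laws show, for $s\in\{0,2\}$ and $y\to\infty$, that
\begin{equation}\label{hcusp}
\Big|\frac{h(s-1/\tau)}{\tau}\Big|=\frac{|\vartheta_3\vartheta_4|}{2}
\longrightarrow\frac12,\qquad
u(s-1/\tau)^2-1=\frac{\vartheta_2^8}{4\vartheta_3^4\vartheta_4^4}=O(e^{-2\pi y}).
\end{equation}
Now $\widehat T$ is obtained from $T$ on replacing $E_2$ by $E_2-3/(\pi y)$,
which has weight $2$ for $\mathrm{SL}_2(\Z)$. Hence $\widehat T$ is
$\Gamma$-invariant and is bounded at the cusps $0$ and $2$. It follows that
\begin{equation}\label{Wlaw}
\widehat W\ \text{is $\Gamma$-invariant},\qquad
\widehat W(s-1/\tau)=O(e^{-2\pi y})\quad(s=0,2).
\end{equation}

\section{Donaldson invariants and the $u$-plane integral on $\CP$}\label{Setup}

Let $\Phi_{m,n}$ be the $\SU(2)$-Donaldson invariant of $\CP$ evaluated on $m$
copies of the class of a point and $n$ copies of the class of a line. We follow
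the conventions of \cite{G,GMO}, in which the invariants outside the stable range
are defined by the blowup formula. The generating function is
\[
Z_{\mathrm{DW}}:=\sum_{m,n\ge0}\Phi_{m,n}\,\frac{p^m}{m!}\,\frac{\kappa^n}{n!}.
\]

\subsection{The formula of G\"ottsche}

Define
\begin{equation}\label{K}
K(z;\tau):=\sum_{\beta\ge1}\sum_{\alpha\ge\beta}(-1)^{\alpha+\beta}(2\alpha+1)
\sin(2\pi\beta z)\,q^{(2\alpha+1)^2/8-\beta^2/2}.
\end{equation}

\begin{theorem}[{G\"ottsche \cite[Thm.~3.5 (2)]{G}; G\"ottsche, Nakajima and
Yoshioka \cite{GNY}}]\label{Goettsche}
We have
\[
Z_{\mathrm{DW}}=-\frac12\,\CT\Big[\,W\cdot K\Big(\frac{\kappa}{2\pi h};\tau\Big)\Big].
\]
\end{theorem}

\begin{remark}
To pass from the notation of \cite{G} to ours, replace $\tau$ there by
$(\tau-1)/2$, as in \cite[\S3.1]{GMO}, and put $(a,n)=(2\alpha+1,2\beta)$ and
$\sqrt i=e^{\pi i/4}$. The function $e_n$ of \cite{G} becomes
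$-We^{i\beta\kappa/h}$. This gives the formula above with
$\sin(\beta\kappa/h)-i\cos(\beta\kappa/h)$ in place of the sine. The cosine terms
may be dropped, since their $q$-exponents lie in $\frac18+\frac14\Z$.
\end{remark}

\subsection{The integral of Moore and Witten}

For $\CP$ and the gauge group $\SU(2)$, the $u$-plane integral of
\cite[\S9]{MW}, normalized as in \cite[\S3.2]{GMO}, is
\begin{equation}\label{Zu}
Z_{\mathrm u}:=\frac{\sqrt2}{64\pi}\int^{\mathrm{reg}}_{\Gamma\backslash\HH}
\kappa\,\widehat W\,|\vartheta_4|^2\,\frac{dx\,dy}{y^{3/2}}.
\end{equation}
(The group is written $\Gamma_0(4)$ in \cite{GMO}.) To regularize, one removes
from $\Gamma\backslash\HH$ the neighborhood $y>Y$ of $\infty$, together with the
neighborhoods $\{s-1/\tau:y>Y\}$ of $s=0,2$, and then lets $Y\to\infty$. The
contributions $Z_{\tau=\infty}$, $Z_{\tau=0}$ and $Z_{\tau=2}$ of the cusps are
the limits of the three boundary terms which arise on integrating by parts. They
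are displayed in \eqref{Stokes} below.

\subsection{A criterion for Theorem~\ref{Main}}

\begin{theorem}\label{Criterion}
Suppose that $G$ is a power series in $p$ and $\kappa$, with smooth functions on
$\HH$ as coefficients, which has the following properties.
\begin{enumerate}
\item $8\sqrt2\,\pi i\;\partial_{\bar\tau}G=\kappa\,y^{-3/2}\,\widehat W\,|\vartheta_4|^2$.
\item $G$ transforms with weight $2$ under $\Gamma$.
\item For $s=0,2$ we have $\tau^{-2}G(s-1/\tau)\to0$ as $y\to\infty$, uniformly
in $x$.
\item $\displaystyle\lim_{Y\to\infty}\frac14\int_0^4G(x+iY)\,dx
=\CT\Big[\,W\cdot K\Big(\frac{\kappa}{2\pi h};\tau\Big)\Big]$.
\end{enumerate}
Then Theorem~\ref{Main} is true.
\end{theorem}

\begin{proof}
By (2), the form $G\,d\tau$ descends to $\Gamma\backslash\HH$. Since
$d(G\,d\tau)=2i\,\partial_{\bar\tau}G\;dx\wedge dy$, property (1) says that
\eqref{Zu} is the regularized integral of $\frac18\,d(G\,d\tau)$. By Stokes'
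theorem, the integral over the truncated curve is
\begin{equation}\label{Stokes}
-\frac18\int_{iY}^{4+iY}G(\tau)\,d\tau
\;-\;\frac18\sum_{s=0,2}\int_{iY}^{1+iY}\tau^{-2}\,G(s-1/\tau)\,d\tau .
\end{equation}
The terms from the cusps $0$ and $2$ tend to zero by (3). The term from $\infty$
tends to $Z_{\mathrm{DW}}$ by (4) and Theorem~\ref{Goettsche}.
\end{proof}

\begin{remark}
By \eqref{Stokes}, we have $Z_{\tau=\infty}=Z_{\mathrm u}$ for every primitive
whose boundary terms at $0$ and $2$ vanish. The primitive used in \cite[\S9]{MW}
and \cite{GMO} is of this kind, so our $Z_{\tau=\infty}$ is the same as theirs.
In particular, Theorem~\ref{Main} shows that Moore and Witten's expressions in
Hurwitz class numbers equal the $\Phi_{m,n}$, which is the form of the statement
treated in \cite{GMO}.
\end{remark}

\section{The proof of Theorem~\ref{Main}}\label{Proof}

From now on $a$ runs over $\Z+\frac12$ and $b$ runs over $\Z$. For $0\le t<2/y$
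we define power series in $z$ by
\[
g_t(w):=\frac{z}{2\pi}\cdot\frac{e^{\pi t(z^2-w^2)/2}}{z^2-w^2}\qquad(w\ne0)
\]
and, with $g_t'=\partial g_t/\partial w$,
\begin{equation}\label{L}
L_t(z;\tau):=\sum_{a,b}\sin(\pi a)\,q^{a^2/2}
\Big(a\,g_t(a\tau+b)+\frac{g_t'(a\tau+b)}{2\pi i}\Big).
\end{equation}
We shall apply Theorem~\ref{Criterion} to
\begin{equation}\label{Gdef}
G:=W\cdot L_{1/y}\Big(\frac{\kappa}{2\pi h};\tau\Big).
\end{equation}

We first check convergence. Each coefficient of $g_t(w)$ is
$w^{-2}e^{-\pi tw^2/2}$ times a polynomial in $t$ and $w^{-2}$. For $w=a\tau+b$
we have $|w|\ge y/2$ and
\[
\big|q^{a^2/2}e^{-\pi tw^2/2}\big|=e^{-\pi a^2y(1-ty/2)}\,e^{-\pi t(ax+b)^2/2}.
\]
On the region $0<t<2/y$ this is a Gaussian in $(a,b)$. There $L_t$ is therefore
smooth in $(t,\tau)$ and holomorphic in $\tau$, and it may be differentiated term
by term. For fixed $\tau$, it is also continuous at $t=0$. Indeed, the factor
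$tw$ occurring in $g_t'$ satisfies $t|w|\,e^{-\pi t(ax+b)^2/2}\le t|a|y+\sqrt t$,
so the terms of \eqref{L} are $O(|a|\,e^{-\pi a^2y/2}\,|w|^{-2})$ uniformly for
$0\le t\le1/y$.

\subsection{Two $q$-series identities}

\begin{proposition}\label{Identities}
We have $L_0=K$, and for $0<t<2/y$ we have
\begin{equation}\label{dt}
\frac{\partial L_t}{\partial t}(z;\tau)
=\frac{z\,e^{\pi tz^2/2}}{\sqrt{8t}}\;\eta^3(\tau)\;
\vartheta_4\Big(\frac{2i}{t}-\tau\Big).
\end{equation}
\end{proposition}

\begin{proof}
In both cases we sum over $b$ first. If a holomorphic function $g$ satisfies
$\sum_bg(w+b)=\sum_nc_n\,e(nw)$, with uniform convergence near $w=a\tau$, then
\begin{equation}\label{row}
\sum_b\Big(a\,g(a\tau+b)+\frac{g'(a\tau+b)}{2\pi i}\Big)=\sum_n(a+n)\,c_n\,q^{an}.
\end{equation}

For $t=0$ and $\im w>0$, the partial fraction expansion of the cotangent gives
\[
\sum_bg_0(w+b)=\frac{\cot\pi(w+z)-\cot\pi(w-z)}{4}
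=\sum_{\beta\ge1}\sin(2\pi\beta z)\,e(\beta w).
\]
The terms of \eqref{L} are unchanged under $(a,b)\mapsto(-a,-b)$, so \eqref{row}
yields
\[
L_0=2\sum_{a>0}\sum_{\beta\ge1}\sin(\pi a)\,(a+\beta)\sin(2\pi\beta z)\,
q^{a^2/2+a\beta}.
\]
On putting $a+\beta=\alpha+\frac12$, this becomes \eqref{K}.

For $t>0$, differentiation in $t$ cancels the denominator of $g_t$ and leaves the
Gaussian $\partial_tg_t(w)=\frac z4\,e^{\pi t(z^2-w^2)/2}$. By Poisson summation,
\[
\sum_b\partial_tg_t(w+b)=\frac{z\,e^{\pi tz^2/2}}{\sqrt{8t}}
\sum_{n\in\Z}e^{-2\pi n^2/t}\,e(nw)\qquad(w\in\C).
\]
Hence \eqref{row} gives
\[
\frac{\partial L_t}{\partial t}=\frac{z\,e^{\pi tz^2/2}}{\sqrt{8t}}
\sum_{n\in\Z}e^{-2\pi n^2/t}\,q^{-n^2/2}\sum_a(a+n)\sin(\pi a)\,q^{(a+n)^2/2},
\]
where the double sum converges absolutely because $t<2/y$. By \eqref{Jacobi} the
inner sum is $(-1)^n\eta^3(\tau)$, and \eqref{dt} follows.
\end{proof}

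\subsection{Modularity properties of $G$}

\begin{proposition}\label{Modular}
The series $G$ transforms with weight $2$ under $\Gamma$. For $s=0,2$ we have
$\tau^{-2}G(s-1/\tau)=O(\sqrt y\,e^{-2\pi y})$ as $y\to\infty$, uniformly in $x$.
\end{proposition}

\begin{proof}
Let $w=a\tau+b$. From $w-\bar w=2iay$ we obtain
\[
q^{a^2/2}\,e^{-\pi w^2/(2y)}=e^{-\pi iab}\,e^{-\pi|w|^2/(2y)},\qquad
2\pi ia-\frac{\pi w}{y}=-\frac{\pi\bar w}{y}.
\]
Since $g_t'(w)=\big(2w/(z^2-w^2)-\pi tw\big)g_t(w)$, it follows that
$L_{1/y}=e^{\pi z^2/(2y)}P$, where
\begin{gather*}
P(z;\tau):=\sum_{a,b}\chi(a,b)\,\varphi(z,a\tau+b,y),\qquad
\chi(a,b):=\sin(\pi a)\,e^{-\pi iab},\\
\varphi(z,w,y):=\frac{z\,e^{-\pi|w|^2/(2y)}}{4\pi^2i\,(z^2-w^2)}
\Big(\frac{2w}{z^2-w^2}-\frac{\pi\bar w}{y}\Big).
\end{gather*}
For $z=\kappa/(2\pi h)$ we have $We^{\pi z^2/(2y)}=\widehat W$, and so
\begin{equation}\label{GP}
G=\widehat W\cdot P\Big(\frac{\kappa}{2\pi h};\tau\Big).
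\end{equation}

By inspection, $\varphi(z/j,\,w/j,\,y/|j|^2)=j^2\varphi(z,w,y)$ for every
$j\in\C^\times$. Let
$\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$,
and put $j=c\tau+d$ and $(a',b')=(a,b)\gamma$. Then
$a\,\gamma\tau+b=(a'\tau+b')/j$ and $\im\gamma\tau=y/|j|^2$. Therefore
\begin{equation}\label{Plaw}
j^{-2}\,P(z/j;\gamma\tau)=\sum_{a,b}\chi(a,b)\,\varphi(z,a'\tau+b',y).
\end{equation}

For the two generators of $\Gamma$, the pair $(a',b')$ is $(a,b+4a)$ and
$(a+b,b)$ respectively. Both maps permute $(\Z+\frac12)\times\Z$, and
\[
\chi(a,b+4a)=-\chi(a,b),\qquad \chi(a+b,b)=\chi(a,b),
\]
because $4a^2$ is odd and $b+b^2$ is even. As $P$ is odd in $z$, we conclude that
\[
P(-z;\tau+4)=P(z;\tau),\qquad
P\Big(\frac{z}{\tau+1};\frac{\tau}{\tau+1}\Big)=(\tau+1)^2P(z;\tau).
\]
Together with \eqref{hlaw}, \eqref{Wlaw} and \eqref{GP}, this shows that $G$ has
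weight $2$.

Now take $\gamma\tau=s-1/\tau$, so that $j=\tau$, and let $y\ge1$. The points
$w=a'\tau+b'$ in \eqref{Plaw} are distinct nonzero elements of
$\frac12(\Z\tau+\Z)$. Thus $|w|\ge\frac12$, and each coefficient of
$\varphi(z,w,y)$ is $O(e^{-\pi|w|^2/(2y)})$. Each coefficient of \eqref{Plaw} is
then bounded by a constant times
\[
\sum_{a',b'\in\frac12\Z}e^{-\pi a'^2y/2}\,e^{-\pi(a'x+b')^2/(2y)}=O(\sqrt y).
\]
By \eqref{hcusp}, this bound survives the substitution
$z=\kappa\tau/(2\pi h(\gamma\tau))$. The estimate for $G$ now follows from
\eqref{Wlaw} and \eqref{GP}.
\end{proof}

\subsection{The proof of Theorem~\ref{Main}}

We check the four conditions of Theorem~\ref{Criterion} for the series
\eqref{Gdef}. Conditions (2) and (3) are Proposition~\ref{Modular}. For the other
two, put $z=\kappa/(2\pi h)$ in \eqref{dt} and use $\eta^3=h\vartheta_4$ to get
\begin{equation}\label{key}
W\cdot\frac{\partial L_t}{\partial t}\Big(\frac{\kappa}{2\pi h};\tau\Big)
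=\frac{\kappa\,W\,e^{t\kappa^2/(8\pi h^2)}}{4\sqrt2\,\pi\sqrt t}\;
\vartheta_4(\tau)\,\vartheta_4\Big(\frac{2i}{t}-\tau\Big).
\end{equation}

\emph{Condition} (1). The series $G$ depends on $\bar\tau$ only through $t=1/y$,
and $\partial_{\bar\tau}(1/y)=1/(2iy^2)$. At $t=1/y$ we have
$2i/t-\tau=-\bar\tau$, and $\vartheta_4(-\bar\tau)=\overline{\vartheta_4(\tau)}$.
Hence \eqref{key} gives
\[
\partial_{\bar\tau}G
=\frac{1}{2iy^2}\cdot\frac{\kappa\sqrt y\;\widehat W}{4\sqrt2\,\pi}\,|\vartheta_4|^2
=\frac{\kappa\,y^{-3/2}\,\widehat W\,|\vartheta_4|^2}{8\sqrt2\,\pi i}.
\]

\emph{Condition} (4). The series $W\cdot K(\kappa/(2\pi h);\tau)$ is holomorphic
on $\HH$ with period $4$, so its mean value on the segment $[iY,4+iY]$ is its
constant term. Since $L_0=K$, the difference between $G$ and this series is the
integral of \eqref{key} over $0<t<1/y$. Each coefficient of the difference is
therefore a finite sum of functions
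\[
f(\tau)\int_0^{1/y}t^{k-\frac12}\,\vartheta_4\Big(\frac{2i}{t}-\tau\Big)\,dt,
\]
where $k\ge0$ and $f=\sum_{r\in\frac14\Z}f_r\,q^r$ is holomorphic on $\HH$ with
period $4$. The mean value of such a function on $[iY,4+iY]$ is
\[
\int_0^{1/Y}t^{k-\frac12}\sum_{n\in\Z}(-1)^nf_{n^2/2}\;e^{-2\pi n^2/t}\,dt.
\]
For $t\le1$ the sum is bounded in absolute value by
$2\sum_{r\ge0}|f_r|\,e^{-4\pi r}$, which is finite because the series for $f$
converges absolutely at $\tau=2i$. The mean value is thus $O(Y^{-1/2})$. This
proves (4), and with it Theorem~\ref{Main}. \qed

\subsection{Examples}

As a check on the normalizations, we insert the expansions
\begin{gather*}
h=q^{1/8}(1+2q^{1/2}+\cdots),\qquad
2u=\tfrac14\,q^{-1/4}(1+20q^{1/2}+\cdots),\\
\vartheta_4^8=1-16q^{1/2}+\cdots,\qquad h^2T=q^{1/2}+2q+\cdots,\\
K=3\sin(2\pi z)\,q^{5/8}+5\sin(4\pi z)\,q^{9/8}+\cdots
\end{gather*}
into the value $-\frac12\CT[W\cdot K(\kappa/(2\pi h);\tau)]$ just found for the
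integral. We obtain
\[
Z_{\mathrm u}=-\frac32\,\kappa+\frac{\kappa^5}{5!}-p\,\frac{\kappa^3}{3!}
-\frac{13}{8}\,\frac{p^2}{2!}\,\kappa+\cdots.
\]
The coefficients $-\frac32$, $1$, $-1$ and $-\frac{13}8$ agree with the values
computed from class numbers in \cite[\S3.2]{GMO}.

\begin{thebibliography}{99}

\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of
four-manifolds}, Oxford University Press, 1990.

\bibitem{ES} T. Eguchi and Y. Sugawara, \emph{Compact formulas for the completed
mock modular forms}, J. High Energy Phys. (2014), no.~11, 156; arXiv:1407.7721.

\bibitem{G} L. G\"ottsche, \emph{Modular forms and Donaldson invariants for
$4$-manifolds with $b_+=1$}, J. Amer. Math. Soc. \textbf{9} (1996), 827--843;
arXiv:alg-geom/9506018.

\bibitem{GNY} L. G\"ottsche, H. Nakajima and K. Yoshioka, \emph{Instanton
counting and Donaldson invariants}, J. Differential Geom. \textbf{80} (2008),
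343--390; arXiv:math/0606180.

\bibitem{GMO} M. Griffin, A. Malmendier and K. Ono, \emph{$\SU(2)$-Donaldson
invariants of the complex projective plane}, Forum Math. \textbf{27} (2015);
arXiv:1209.2743.

\bibitem{KM} G. Korpas and J. Manschot, \emph{Donaldson--Witten theory and
indefinite theta functions}, J. High Energy Phys. (2017), no.~11, 083;
arXiv:1707.06235.

\bibitem{KMMN} G. Korpas, J. Manschot, G. W. Moore and I. Nidaiev, \emph{Mocking
the $u$-plane integral}, Res. Math. Sci. \textbf{8} (2021), 43; arXiv:1910.13410.

\bibitem{MO} A. Malmendier and K. Ono, \emph{$\SO(3)$-Donaldson invariants of
$\CP$ and mock theta functions}, Geom. Topol. \textbf{16} (2012), 1767--1833.

\bibitem{MW} G. Moore and E. Witten, \emph{Integration over the $u$-plane in
Donaldson theory}, Adv. Theor. Math. Phys. \textbf{1} (1997), 298--387;
arXiv:hep-th/9709193.

\bibitem{Za} D. Zagier, \emph{Nombres de classes et formes modulaires de poids
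$3/2$}, C. R. Acad. Sci. Paris S\'er. A \textbf{281} (1975), 883--886.

\bibitem{Zw} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Universiteit
Utrecht, 2002.

\end{thebibliography}

\end{document}
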